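\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial}
\newcommand{\cc}{\mathfrak c}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\m}{m_{\operatorname{ADM}}}
\newcommand{\euc}{g_{\operatorname{euc}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}
\title[Mass and Conformal Capacity for Several Horizons]{Mass and Conformal Capacity for Asymptotically Flat Manifolds with Several Horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M^3,g)$ be an asymptotically flat manifold with non-negative scalar curvature whose boundary is an outermost minimal surface with components $\Sigma_1,\dots,\Sigma_N$. We show that each $\Sigma_i$ has a well-defined conformal capacity $\mathfrak c(\Sigma_i)$, and that the ADM mass is at least $2\sum_i\mathfrak c(\Sigma_i)$, with equality only for Schwarzschild. The inequality was previously known for a single sphere in a manifold which is conformally flat or harmonically flat at infinity. For connected boundary, we also bound the conformal capacity by the area, and we extend the mass to $p$-capacity inequality to the optimal range $p\le 5$. Examples show that the conformal inequality fails in every dimension greater than three.
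\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal M$ be the class of asymptotically flat 3-manifolds with one end, non-negative scalar curvature, and non-empty minimal boundary (see Definition \ref{class}). Such a manifold models an isolated system of black holes, and its ADM mass is expected to dominate the size of the holes. The Penrose inequality confirms this when size is measured by area. The mass to $p$-capacity inequalities confirm it when size is measured by $p$-capacity with $1<p<3$.

Mazurowski and Yao \cite{MY} treated the conformally invariant exponent $p=3$. They proved that $\m\ge 2\cc(\Omega)$ when $M=\R^3\setminus\Omega$, the metric is conformal to $\euc$, and $\Omega$ is diffeomorphic to a ball. Here $\cc$ denotes conformal capacity. They extended the inequality to manifolds which are harmonically flat at infinity and bounded by one outermost sphere. They left open whether the conformal capacity can be defined at all on a general asymptotically flat manifold.

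We answer this question and prove the inequality for any number of boundary components. Given a union $\Sigma$ of components of $\bd M$, let $u$ be the 3-harmonic function which vanishes on $\Sigma$, satisfies the Neumann condition on the rest of $\bd M$, and grows like $\log|x|$. We show that $u=\log|x|+a+o(1)$, and we define the \emph{conformal capacity} by $\cc(\Sigma)=e^{-a}$. This agrees with \cite{MY} in the cases considered there.

\begin{theorem}\label{main}
Let $(M,g)\in\mathcal M$ and let $\Sigma_1,\dots,\Sigma_N$ be the components of $\bd M$. Assume that $\bd M$ is outermost or, more generally, that $b_1(M)=0$. Then
\[
\m\ge 2\sum_{i=1}^N\cc(\Sigma_i).
\]
The two sides are equal exactly when $N=1$ and $M$ is Schwarzschild.
\end{theorem}

The expansion behind the definition holds for all $p\ge3$, and it needs no curvature assumption. Throughout the paper we write $r=|x|$ and
\[
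\beta=\frac{p-3}{p-1},\qquad \ell(r)=\begin{cases}\log r,& p=3,\\ r^\beta/\beta,& p>3.\end{cases}
\]

\begin{theorem}\label{exist}
Let $p\ge3$ and let $(M^3,g)$ be asymptotically flat of order $\tau>\beta$, with one end. Let $\Sigma$ be a non-empty union of components of $\bd M$. There is a unique weak solution of
\begin{equation}\label{pde}
\Delta_pu=0\ \text{ in } M,\qquad u=0\ \text{ on }\Sigma,\qquad \bd_\nu u=0\ \text{ on }\bd M\setminus\Sigma,\qquad u/\ell(r)\to1\ \text{ at infinity}.
\end{equation}
Moreover, there is a constant $a=a_p(\Sigma)$, independent of the asymptotically flat chart, such that
\begin{equation}\label{expansion}
\bd^k\big(u-\ell(r)-a\big)=o(r^{-k}),\qquad k=0,1,2.
\end{equation}
\end{theorem}

For $p>3$ we set $\cc_p(\Sigma)=-\beta a_p(\Sigma)\in\R$, so that a Euclidean sphere of radius $s$ has $\cc_p=s^\beta$. The horizon of mass $m$ Schwarzschild has $\cc_p=\gamma_p(2m)^\beta$, where
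\[
\gamma_p=\frac{\sqrt\pi\,\Gamma(1-\beta)}{\Gamma(\frac12-\beta)}.
\]
This constant is positive for $3<p<5$, zero for $p=5$, and negative for $p>5$. When the boundary is connected, we can replace mass by area, weaken the topological hypothesis, and pass beyond the conformal exponent.

\begin{theorem}\label{area}
Let $(M,g)\in\mathcal M$. Assume that $\Sigma=\bd M$ is connected and that every embedded 2-sphere in the interior of $M$ separates. Put $m_*=\min\{\m,\sqrt{\area(\Sigma)/16\pi}\}$. Then
\[
2\cc(\Sigma)\le m_*,\qquad\text{and}\qquad \cc_p(\Sigma)\le\gamma_p(2m_*)^\beta\quad\text{for }3<p\le5.
\]
Equality in any one of these inequalities characterizes Schwarzschild.
\end{theorem}

In particular, Theorem \ref{area} applies to $\R^3\setminus\Omega$ when $\bd\Omega$ is a connected surface of any genus. The next result shows that several natural further extensions are false.

\begin{theorem}\label{sharp}
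The following hold.
\begin{itemize}
\item[(i)] For each $N$, the constant $2$ in Theorem \ref{main} is optimal.
\item[(ii)] The ratio $\cc(\bd M)/\m$ is unbounded among $(M,g)\in\mathcal M$ diffeomorphic to $\R^3$ minus two balls. It is also unbounded among $(M,g)\in\mathcal M$ bounded by one sphere, if non-separating spheres are allowed.
\item[(iii)] For each $p>5$, some rotationally symmetric $(M,g)\in\mathcal M$ has $\cc_p(\bd M)>\gamma_p(2\m)^\beta$.
\item[(iv)] For each $n\ge4$, there are smooth bounded convex sets $\Omega\subset\R^n$ and asymptotically flat metrics $f^{4/(n-2)}\euc$ on $\R^n\setminus\Omega$, with $f\to1$, non-negative scalar curvature, and minimal boundary, for which $\cc(\Omega)^{n-2}/\m$ is arbitrarily large.
\end{itemize}
\end{theorem}

In (iv), the conformal capacity is defined using the $n$-Laplacian. Despite (iv), the sharp volumetric Penrose inequality deduced in \cite{MY} holds in all dimensions and for all topologies. We record a short proof in Proposition \ref{vpi}.

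\subsection{Background and Discussion}
The positive mass theorem is due to Schoen and Yau \cite{SY} and Witten \cite{Wi}. The Riemannian Penrose inequality is due to Huisken and Ilmanen \cite{HI} and Bray \cite{Br}. Bray also bounded the mass from below by the harmonic capacity of a minimal boundary. Using inverse mean curvature flow, Bray and Miao \cite{BM} bounded the harmonic capacity of a connected boundary by its area and Willmore energy, and Xiao \cite{Xi} extended this to $1<p<3$.

A second approach uses level sets of $p$-harmonic functions. It grew out of work of Stern \cite{St}, Munteanu and Wang \cite{MW}, and Agostiniani, Mantegazza, Mazzieri, and Oronzio \cite{AMO,AMMO}. It yields sharp capacity inequalities for $p=2$ \cite{Mi,Or} and for $1<p<3$ \cite{MY2,XYZ}. The closest work to ours is \cite{MY}. We know of no earlier mass to capacity inequality with $p>3$.

In Euclidean space, the conformal capacity was studied by Colesanti and Cuoghi \cite{CC}, relying on the expansion of Kichenassamy and V\'eron \cite{KV}. Akman, Lewis, Saari, and Vogel \cite{ALSV} used the constant term to define a capacity for $p>n$. On curved ends, the asymptotics of $p$-capacitary potentials for $p<n$ were found by Benatti, Fogagnolo, and Mazzieri \cite{BFM}.

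\begin{rem}
Put $m_i=\sqrt{\area(\Sigma_i)/16\pi}$. For an outermost boundary, the Penrose inequality reads $\m\ge(\sum m_i^2)^{1/2}$. If $N=1$, then Theorem \ref{area} gives the chain $2\cc(\Sigma_1)\le m_1\le\m$. For $N\ge2$, Theorem \ref{main} carries different information. For $N$ distant holes of unit mass it gives the asymptotically exact bound $N$, whereas the Penrose inequality gives $\sqrt N$. The additive area bound $\m\ge\sum m_i$ is false, because the interaction energy of two holes is negative \cite{BL}.
\end{rem}

\subsection{Structure of Paper and Outline of Proof}
Section \ref{prelim} fixes notation and treats Schwarzschild. Section \ref{asymptotic} proves Theorem \ref{exist} using radial barriers and a linear Harnack inequality. Section \ref{smooth} derives a differential inequality along level sets, in a form which allows a free boundary. In Section \ref{critical} we use it to construct a non-decreasing function which converges to $a_p(\Sigma)$ and whose initial value is controlled by the area. This leads to Theorem \ref{area}.

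Theorem \ref{main} needs a different argument. We attach a separate copy of $M$ along each $\Sigma_i$. Let $\phi_i$ be the harmonic measure of the $i$-th end of the resulting manifold, with $i=0$ denoting the original end. In that end $\phi_i\sim c_i/r$ for $i\ge1$, and Bray's conformal argument gives $\m\ge2\sum c_i$. The key step, in Section \ref{ends}, is a sharp bound for the 3-energy of $\log(\phi_0/\phi_i)$. Testing the conformal capacity with this function then gives $c_i\ge\cc(\Sigma_i)$. Section \ref{results} assembles the proofs, and Appendix \ref{examples} proves Theorem \ref{sharp}.

\section{Preliminaries}\label{prelim}

\subsection{Asymptotically Flat Manifolds}
Unless stated otherwise, manifolds are smooth, connected, and orientable. We write $R$ for the scalar curvature.

\begin{defn}\label{class}
A complete 3-manifold with compact boundary is \emph{asymptotically flat of order $\tau>0$} if, outside a compact set, it consists of finitely many ends, each with a chart onto the complement of a ball in which $\bd^k(g_{ij}-\delta_{ij})=O(r^{-\tau-k})$ for $k\le2$. An end is \emph{harmonically flat} if $g=f^4\euc$ near infinity, with $f$ harmonic and $f\to1$. The class $\mathcal M$ consists of the one-ended asymptotically flat manifolds of some order $\tau>\frac12$ with $0\le R\in L^1$ and non-empty minimal boundary.
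\end{defn}

We write $S_s$ for the coordinate sphere of radius $s$ and, when there is one end, $M_s$ for the compact region inside it. The mass of an end is
\[
\m=\lim_{s\to\infty}\frac1{16\pi}\int_{S_s}\sum_{i,j}(g_{ij,i}-g_{ii,j})\nu^j\,da.
\]
The boundary is \emph{outermost} if $M$ contains no other closed immersed minimal surface. We use the following two results.

\begin{itemize}
\item[(A)] A one-ended asymptotically flat manifold of order $\tau>\frac12$ with $0\le R\in L^1$ and minimal or empty boundary has $\m\ge0$ \cite{SY,HI}.
\item[(B)] Let $(M,g)\in\mathcal M$. Remove the closure of the union of all closed immersed minimal surfaces, and take the metric completion of the unbounded component. This \emph{exterior region} is diffeomorphic to $\R^3$ minus finitely many balls. Its boundary spheres are minimal, their images in $M$ are embedded, and each has area at most $16\pi\m^2$ \cite[Lemma 4.1 and Main Theorem]{HI}.
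\end{itemize}
By (B), an outermost boundary forces $b_1(M)=0$.

\subsection{Analytic Facts}
A weak solution of \eqref{pde} is a function $u\in W^{1,p}_{\rm loc}(M)$, vanishing on $\Sigma$ and with the stated growth, such that $\int|\nabla u|^{p-2}\langle\nabla u,\nabla\zeta\rangle=0$ for all compactly supported $\zeta\in W^{1,p}(M)$ vanishing on $\Sigma$. We freely use the comparison principle, the Harnack inequality, the Hopf lemma, and the $C^{1,\alpha}$ estimates for $p$-harmonic functions \cite{Se,To,DB,Li}, as well as the linear theory in \cite{GT}.

Suppose that $u$ is $p$-harmonic on a compact smooth domain $Q$ and locally constant on $\bd Q$. Let $u_\eps$ have the same boundary values and solve
\begin{equation}\label{reg}
\div\big((|\nabla v|^2+\eps^2)^{\frac{p-2}2}\nabla v\big)=0.
\end{equation}
The functions $u_\eps$ are smooth and are bounded in $C^{1,\alpha}(Q)$ uniformly for $0<\eps\le1$ \cite{DB,Li}. Hence $u_\eps\to u$ in $C^1(Q)$. By Schauder theory, the convergence is smooth on compact subsets of $Q\cap\{\nabla u\ne0\}$.

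Call a function $f$ on an interval \emph{semidecreasing} if, on each compact subinterval, $f(t)-Ct$ is non-increasing for some $C$. Such a function is differentiable almost everywhere and satisfies $f(t)-f(s)\le\int_s^tf'$ for $s<t$. This class contains the locally Lipschitz functions. It is preserved by sums, by multiplication with positive locally Lipschitz functions, and by composition on the left with non-decreasing Lipschitz functions.

\subsection{The Model Case}\label{model}
Write mass $m$ Schwarzschild as $k^{-2}d\rho^2+\rho^2g_{S^2}$, where $k=\sqrt{1-2m/\rho}$ and $\rho\ge2m$. The solution of \eqref{pde} is
\[
u=\int_{2m}^\rho s^{\beta-1}(1-2m/s)^{-1/2}\,ds.
\]
Substituting $x=2m/s$ gives
\[
a_p=-\ell(2m)+(2m)^\beta\int_0^1x^{-\beta-1}\big((1-x)^{-1/2}-1\big)\,dx.
\]
Evaluating this beta integral, we find that $a_p=\alpha_p(2m)$, where
\[
\alpha_3(s)=-\log(s/4),\qquad \alpha_p(s)=-\gamma_ps^\beta/\beta\quad(p>3).
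\]
For $3\le p\le5$, that is, for $0\le\beta\le\frac12$, the function $\alpha_p$ is non-increasing. In this range define, for $k>-1$,
\[
\Psi(k)=2\int_0^1z^{-\beta}\,y(1+y)^{-2\beta}(1+yz)^{2\beta-1}\,dz,\qquad y=\frac{1-k}{1+k}>-1.
\]
For example, $\Psi(k)=-2\log\frac{1+k}2$ when $p=3$, and $\Psi(k)=2(1-k)$ when $p=5$.

\begin{lem}\label{psi}
The function $\Psi$ is smooth, $\Psi(1)=0$, $\Psi'<0$, and
\begin{equation}\label{ode}
1-k+\beta k\Psi+\tfrac12(1-k^2)\Psi'=0.
\end{equation}
Moreover, $\alpha_p(s)=-\ell(s)+s^\beta\Psi(0)$.
\end{lem}

\begin{proof}
The $y$-derivative of the integrand is a positive multiple of $\frac{2\beta}{1+y}+\frac{1-2\beta}{1+yz}>0$, so $\Psi'<0$. For $y>0$ we have $\Psi=2y^\beta(1+y)^{-2\beta}\int_0^yx^{-\beta}(1+x)^{2\beta-1}dx$, and hence
\[
y\,\bd_y\Psi=\beta\,\frac{1-y}{1+y}\,\Psi+\frac{2y}{1+y}.
\]
This is \eqref{ode}, and it persists for $y>-1$ by analyticity.

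In Schwarzschild, regard $\rho$ and $k$ as functions of $t=u$. Then $\rho'=k\rho^{1-\beta}$ and $2\rho^\beta k'=1-k^2$. By \eqref{ode}, the quantity $t-\ell(\rho)+\rho^\beta\Psi(k)$ is constant. Comparing $t=0$ with $t\to\infty$ proves the last claim.
\end{proof}

\section{Asymptotics at Infinity}\label{asymptotic}

In this section we prove Theorem \ref{exist}. The exhaustion in Step 2 follows Holopainen's construction, as presented in \cite[Appendix A]{MY}.

\begin{proof}[Proof of Theorem \ref{exist}]
\emph{Step 1: Barriers.} Fix $\sigma\in(\beta,\tau)$ and put
\[
h_\pm=\ell(r)\mp\frac{r^{\beta-\sigma}}{\sigma-\beta},\qquad\text{so that}\qquad r^2(h_\pm')^{p-1}=(1\pm r^{-\sigma})^{p-1}.
\]
With respect to $g$,
\[
\Delta_ph_\pm=r^{-2}\big(r^2(h'_\pm)^{p-1}\big)'+O(r^{-3-\tau})=\mp(p-1)\sigma r^{-3-\sigma}(1+o(1)).
\]
Thus $h_+$ is a supersolution and $h_-$ is a subsolution on some region $\{r\ge r_0\}$, and $h_\pm-\ell\to0$.

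\emph{Step 2: Existence and uniqueness.} For large $j$, let $u_j$ minimize the $p$-energy on $M_j$ subject to $u_j=0$ on $\Sigma$ and $u_j=\ell(j)$ on $S_j$. Testing the equation with $\min(u_j,t)-tu_j/\ell(j)$ shows that
\[
\int_{\{u_j<t\}}|\nabla u_j|^p=J_jt,\qquad 0\le t\le\ell(j),
\]
for a constant $J_j$. A fixed competitor equal to $\ell(r)$ for large $r$ has energy at most $C\ell(j)$ on $M_j$. Hence $J_j\le C$.

Let $t_j=\min_{S_{r_0}}u_j$. The function $\min(u_j,t_j)$ vanishes on $\Sigma$ and equals $t_j$ on $S_{r_0}$. The Poincar\'e and trace inequalities on $M_{r_0}$ give $t_j^p\le CJ_jt_j$, so $t_j\le C$. By the Harnack inequality, $u_j\le C$ on $S_{r_0}$. Comparison now gives $0\le u_j\le C$ on $M_{r_0}$, and $h_--C\le u_j\le h_++C$ on $\{r_0\le r\le j\}$.

A subsequence therefore converges weakly in $W^{1,p}_{\rm loc}(M)$, and in $C^1_{\rm loc}$ in the interior. The limit $u$ solves \eqref{pde}, and $z=u-\ell(r)$ is bounded. Any other solution lies between $(1-\delta)u$ and $(1+\delta)u$ for every small $\delta>0$, by comparison. So $u$ is unique.

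\emph{Step 3: A linear equation.} We work on fixed annuli about the unit sphere, shrinking them when necessary. For large $\lambda$, put $(g_\lambda)_{ij}(x)=g_{ij}(\lambda x)$ and $z_\lambda(x)=z(\lambda x)$. The function $v_\lambda=\ell+\lambda^{-\beta}z_\lambda$ is $p$-harmonic for $g_\lambda$ and uniformly bounded. Hence it is uniformly bounded in $C^{1,\alpha}$. Write its equation as $\bd_i\mathcal A^i(x,dv_\lambda)=0$, where $\mathcal A^i(x,\xi)=\sqrt{\det g_\lambda}\,|\xi|_{g_\lambda}^{p-2}g_\lambda^{ij}\xi_j$. Then
\begin{equation}\label{linear}
\bd_i(b^{ij}\bd_jz_\lambda)=-\lambda^\beta\bd_i\mathcal A^i(x,d\ell),\qquad b^{ij}=\int_0^1\frac{\bd\mathcal A^i}{\bd\xi_j}\big(x,(1-s)\,d\ell+s\,dv_\lambda\big)\,ds.
\end{equation}
Since $|d\ell|$ is bounded below and $|dv_\lambda|$ is bounded above, the matrices $b$ are uniformly elliptic. They are also uniformly bounded in $C^\alpha$. Since $\ell$ is $p$-harmonic for $\euc$, the right hand side of the equation is $O(\lambda^{\beta-\tau})=o(1)$ in $C^1$.

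\emph{Step 4: The expansion.} Let $a=\liminf_{r\to\infty}z$. Choose points $x_j\to\infty$ with $z(x_j)\to a$, and put $\lambda_j=|x_j|$. The non-negative functions $z_{\lambda_j}-\inf z_{\lambda_j}$ solve \eqref{linear}, and their values at $x_j/\lambda_j$ tend to zero. The inhomogeneous Harnack inequality gives $\sup_{S_{\lambda_j}}|z-a|\to0$. Comparing $u$ with $h_\pm+a\pm o(1)$ between these spheres shows that $z\to a$.

Schauder estimates for \eqref{linear} now give $z_\lambda\to a$ in $C^{1,\alpha}$. Thus $dv_\lambda\to d\ell\neq0$, the equation for $v_\lambda$ is non-degenerate, and $v_\lambda$ is bounded in $C^{2,\alpha}$. Then $b$ is bounded in $C^{1,\alpha}$, and so $z_\lambda\to a$ in $C^{2,\alpha}$. This proves \eqref{expansion}.

\emph{Step 5: Invariance.} Define $r_t$ by $\ell(r_t)=t-a$. By \eqref{expansion} and $\tau>\beta$, the level set $\{u=t\}$ is a radial graph over $S_{r_t}$ for large $t$. On it, with $H$ denoting mean curvature,
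\begin{equation}\label{levels}
r_t^{1-\beta}|\nabla u|,\qquad \frac{r_tH}2,\qquad \frac{\area(\{u=t\})}{4\pi r_t^2}\qquad\text{all equal}\quad 1+o(r_t^{-\beta}).
\end{equation}
Hence $a=\lim_{t\to\infty}\big(t-\ell(\sqrt{\area(\{u=t\})/4\pi})\big)$. Finally, $r/\operatorname{dist}(\cdot,\Sigma)\to1$ in every asymptotically flat chart. So $u$, and therefore $a$, does not depend on the chart.
\end{proof}

By \eqref{expansion}, the flux of $|\nabla u|^{p-2}\nabla u$ through large spheres is $4\pi$. Consequently, if $\zeta\in W^{1,p}_{\rm loc}(M)$ vanishes on $\Sigma$ and equals a constant $T\ge0$ near infinity, then
\begin{equation}\label{flux}
\int_M|\nabla u|^{p-2}\langle\nabla u,\nabla\zeta\rangle=4\pi T.\qquad\text{In particular,}\quad\int_{\{u<T\}}|\nabla u|^p=4\pi T.
\end{equation}

\section{The Smooth Setting}\label{smooth}

Given a function $v$ on a 3-manifold, write $w=|\nabla v|$, $\nu=\nabla v/w$, and $\Gamma_t=\{v=t\}$. Let $H=\div\nu$, $A$, and $K$ be the mean curvature, second fundamental form, and Gauss curvature of the level sets. At regular values, put
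\[
U(t)=\int_{\Gamma_t}Hw,\qquad W(t)=\int_{\Gamma_t}w^2,\qquad D(t)=\int_{\Gamma_t}\Big(\frac R2+\frac{|\mathring A|^2}2+|\nabla^\top\log w|^2\Big).
\]

\begin{lem}\label{topology}
Let $\Gamma_t$ be a compact regular level set, transverse to the boundary, such that $\{v<t\}$ and $\{v>t\}$ are connected. Assume either that the ambient manifold has $b_1=0$, or that $\Gamma_t$ has no boundary and all embedded spheres separate. Then $\chi(\Gamma_t)\le2$.
\end{lem}

\begin{proof}
This is clear if $\Gamma_t$ is connected. Otherwise no component separates, since $\{v<t\}$ and $\{v>t\}$ are joined across any other component. This is impossible when $b_1=0$. Under the second assumption it means that no component is a sphere, so $\chi(\Gamma_t)\le0$.
\end{proof}

The computation and the cutoff in the next proof follow \cite{St,AMMO,MY}. The free boundary term is handled as by Bray and Stern \cite{BS}.

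\begin{prop}\label{basic}
Let $2\le p\le5$ and $\eps>0$. Let $v$ be a smooth solution of \eqref{reg}, and let $s<t$ be regular values. Assume that $Q=\{s\le v\le t\}$ is compact and is bounded by $\Gamma_s$, $\Gamma_t$, and a possibly empty minimal surface $B$ on which $v$ satisfies the Neumann condition. If all regular level sets in $Q$ have $\chi\le2$, then
\begin{equation}\label{Uineq}
U(t)-U(s)\le\int_s^t\Big(4\pi-\frac{5-p}{4(p-1)}\frac{U^2}W-D\Big).
\end{equation}
\end{prop}

\begin{proof}
Where $w>0$, equation \eqref{reg} says that
\[
\Delta v=-\theta\,\bd_\nu w,\qquad Hw=-(1+\theta)\,\bd_\nu w,\qquad \theta=\theta(w)=\frac{(p-2)w^2}{w^2+\eps^2}.
\]
Let $Y=(\Delta v)\nu-\nabla w$, so that $\langle Y,\nu\rangle=Hw$. Bochner's formula and the Gauss equation give
\begin{align*}
\frac{\div Y}w&=\Big(\frac12-\frac1{1+\theta}\Big)H^2-|\mathring A|^2-|\nabla^\top\log w|^2-\ric(\nu,\nu)\\
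&=K-\Big(\frac1{1+\theta}-\frac14\Big)H^2-\frac R2-\frac{|\mathring A|^2}2-|\nabla^\top\log w|^2.
\end{align*}
Near the critical set we have $\theta\le1$. So the first line shows that $\div Y$ is bounded above on $Q\cap\{w>0\}$.

Let $n$ be the outward normal to $B$. The level sets meet $B$ orthogonally. Let $\kappa$ be the geodesic curvature of their boundaries. Minimality of $B$ gives $\kappa=-\langle\nabla_\nu n,\nu\rangle$. Differentiating $\langle\nabla v,n\rangle=0$ along $\nu$ then gives $\langle Y,n\rangle=-\bd_nw=-w\kappa$.

Choose smooth non-decreasing functions $\eta_j\ge0$ which vanish near $0$, equal $1$ on $[1/j,\infty)$, and increase with $j$. Note that $\langle Y,\nabla w\rangle=-\theta(\bd_\nu w)^2-|\nabla w|^2\le0$. For large $j$, the divergence theorem applied to $\eta_j(w)Y$ therefore yields
\[
U(t)-U(s)\le\int_Q\eta_j(w)\div Y+\int_B\eta_j(w)\,w\kappa.
\]
Let $j\to\infty$, using monotone convergence for the negative part of $\div Y$ and dominated convergence for the rest. Then apply the coarea formula, Sard's theorem, and the Gauss--Bonnet theorem. The result follows because $\frac1{1+\theta}-\frac14\ge\frac{5-p}{4(p-1)}\ge0$ and, on each regular level set, $\int H^2\ge U^2/W$.
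\end{proof}

\section{Monotonicity for the Degenerate Equation}\label{critical}

In this section $3\le p\le5$, the manifold $(M,g)$ is as in Theorem \ref{area}, and $u$ solves \eqref{pde} with $\Sigma=\bd M$. We use the notation of Section \ref{smooth} with $v=u$. On critical level sets, the integrals $W$ and $D$ are taken over the part where $w>0$. The value $0$ is regular by the Hopf lemma, and all large values are regular. Define
\[
E(t)=\int_{\Gamma_t\cap\{w>0\}}F(w),\qquad F(x)=(p-1)x^{p-1}\int_x^1s^{2-p}\,ds.
\]
Thus $\beta F(x)=x^2-x^{p-1}$, and $F(x)=-2x^2\log x$ when $p=3$. By \eqref{flux} and the coarea formula, $\int_{\Gamma_t}w^{p-1}=4\pi$ for almost every $t$. For these $t$,
\begin{equation}\label{WE}
W=4\pi+\beta E,\qquad W\ge4\pi\big(\max\nolimits_{\Gamma_t}w\big)^{3-p}.
\end{equation}
Sard's theorem is not available for $u$, so we argue by approximation.

\begin{prop}\label{limit}
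The function $U$ extends from the regular values to a semidecreasing function on $[0,\infty)$ such that, for almost every $t$,
\[
E(t)=E(0)+\int_0^tU,\qquad U'\le4\pi-\frac{1-2\beta}4\frac{U^2}W-D.
\]
\end{prop}

\begin{proof}
Fix a large $T$. Let $u_\eps$ be the regularization of $u$ on $\{u\le T\}$, and mark its associated quantities with a subscript $\eps$. Both $\Sigma$ and $\Gamma_T$ are connected. By the maximum principle, so are $\{u_\eps<t\}$ and $\{u_\eps>t\}$ for $0<t<T$. Thus Lemma \ref{topology} and Proposition \ref{basic} apply.

In particular, $U_\eps(t)-4\pi t$ is non-increasing on the regular values of $u_\eps$. Extend it monotonically to $[0,T]$. Its values at $0$ and $T$ converge as $\eps\to0$. By Helly's theorem, along a sequence $\eps\to0$, the functions $U_\eps$ converge pointwise and boundedly to a semidecreasing function. The limit agrees with $U$ at regular values of $u$, and we denote it by $U$.

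Next put
\[
j_\eps(x)=x(x^2+\eps^2)^{\frac{p-2}2},\qquad G_\eps(x)=\int_x^1(1+\theta(s))(s^2+\eps^2)^{\frac{2-p}2}ds,\qquad F_\eps=j_\eps G_\eps.
\]
We have $0\le F_\eps(x)\le(p-1)x$ on $[0,1]$. It follows that $F_\eps\to F$ uniformly on bounded subsets of $[0,\infty)$. The smooth field $j_\eps(w_\eps)\nu_\eps$ is divergence free, and its flux $J_\eps$ tends to $4\pi$. Hence the Lipschitz field $F_\eps(w_\eps)\nu_\eps$ has divergence
\[
-(1+\theta)w_\eps\,\bd_{\nu_\eps} w_\eps=H_\eps w_\eps^2
\]
off the critical set, and divergence zero almost everywhere on that set. Let $E_\eps(t)$ be the integral of $F_\eps(w_\eps)$ over $\{u_\eps=t\}$. The divergence theorem gives $E_\eps(t)=E_\eps(0)+\int_0^tU_\eps$ at regular values.

For any continuous $\zeta$ on $[0,T]$, the $C^1$ convergence gives
\[
\int_0^T\zeta E_\eps\,dt=\int_{\{u\le T\}}\zeta(u_\eps)F_\eps(w_\eps)w_\eps\longrightarrow\int_{\{u\le T\}}\zeta(u)F(w)w=\int_0^T\zeta E\,dt.
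\]
Therefore $E(t)=E(0)+\int_0^tU$ almost everywhere, and $E_\eps\to E$ in $L^1$. This also shows that $U$ is independent of $T$ and of the sequence, up to a null set. Moreover,
\[
\int_0^T|W_\eps-J_\eps-\beta E_\eps|\,dt\le\int_{\{u\le T\}} w_\eps\big|w_\eps^2-j_\eps(w_\eps)-\beta F_\eps(w_\eps)\big|\longrightarrow0.
\]
By \eqref{WE}, we may thus assume that $W_\eps\to W$ almost everywhere.

Now pass to the limit in \eqref{Uineq} by Fatou's lemma. For the term $D_\eps$, first write $\int D_\eps$ as a volume integral and use the smooth convergence on $\{w>0\}$. We obtain \eqref{Uineq} for $u$ and almost all $s<t$. Since $\frac{5-p}{p-1}=1-2\beta$, differentiation completes the proof.
\end{proof}

From now on, $E$ and $W=4\pi+\beta E$ denote the locally Lipschitz representatives. By \eqref{WE}, $W>0$. Define
\[
\rho=\begin{cases}\exp(E/8\pi),&p=3,\\ (W/4\pi)^{1/(2\beta)},&p>3,\end{cases}\qquad k=\frac U{8\pi\rho^\beta},\qquad \Phi(t)=t-\ell(\rho)+\rho^\beta\Psi(k).
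\]
In Schwarzschild, $\rho$ and $k$ agree with the quantities of Section \ref{model}.

\begin{prop}\label{monotone}
We have $k>-1$, so $\Phi$ is well-defined. Moreover, $\Phi(t)\to a_p(\Sigma)$ as $t\to\infty$, and for $0\le s<t$,
\[
\Phi(t)-\Phi(s)\ge\frac1{8\pi}\int_s^t|\Psi'(k)|\,D\ \ge\ 0.
\]
\end{prop}

\begin{proof}
By \eqref{levels}, we have $\rho=r_t(1+o(r_t^{-\beta}))$ and $k=1+o(r_t^{-\beta})$. For $p=3$ this also uses the identity $\int_{\Gamma_t}w^2=4\pi$. Since $\Psi(1)=0$, it follows that $\Phi\to a_p(\Sigma)$.

The function $\rho$ is positive and locally Lipschitz, and $k$ is semidecreasing. Proposition \ref{limit} becomes
\[
\rho'=k\rho^{1-\beta},\qquad \rho^\beta k'\le\frac{1-k^2}2-\frac D{8\pi}\qquad\text{almost everywhere}.
\]
Put $b=(1-k)/(2\rho^\beta)$. Then $(1+k)\exp(-\int_0^tb)$ is non-increasing, and it is positive for large $t$. So $1+k$ has a positive lower bound on every compact interval. Since $\Psi'<0$, the function $-\Phi$ is semidecreasing. Finally, by \eqref{ode},
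\[
\Phi'=1-k+\beta k\Psi+\rho^\beta\Psi'k'=\Psi'(k)\Big(\rho^\beta k'-\frac{1-k^2}2\Big)\ge\frac{|\Psi'(k)|\,D}{8\pi}
\]
almost everywhere, and we integrate.
\end{proof}

\section{Manifolds with Several Ends}\label{ends}

\subsection{An Energy Estimate}
Let $(X,h)$ be asymptotically flat, with harmonically flat ends $\mathcal E_0,\dots,\mathcal E_L$. Assume that $R\ge0$, that $\bd X$ is minimal or empty, and that $b_1(X)=0$. Let $\phi_i$ be the harmonic function with Neumann boundary condition which tends to $1$ in $\mathcal E_i$ and to $0$ in the other ends. Then $\phi_i>0$ and $\sum\phi_i=1$. For $i\ge1$ there is a constant $c_i>0$ such that
\begin{equation}\label{ci}
\phi_i=\frac{c_i}r+O(r^{-2})\ \text{ in }\mathcal E_0,\qquad \phi_0=\frac{c_i}r+O(r^{-2})\ \text{ in }\mathcal E_i.
\end{equation}
The two coefficients agree by Green's identity.

Part (i) below is Bray's argument \cite[Theorem 8]{Br}. The bound \eqref{Wbound} in the proof of (ii) is a two-ended version of estimates for the capacitary potential of a connected boundary \cite{Mi,Or}.

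\begin{prop}\label{energy}
In this setting:
\begin{itemize}
\item[(i)] the mass of $\mathcal E_0$ is at least $2\sum_{i=1}^Lc_i$;
\item[(ii)] for each $i\ge1$ and $T>0$, the function $\varphi=\log(\phi_0/\phi_i)$ satisfies $\int_{\{|\varphi|<T\}}|\nabla\varphi|^3\le8\pi T$.
\end{itemize}
\end{prop}

\begin{proof}
Suppose that $\phi>0$ is harmonic and tends to zero in an end where $h=f^4\euc$. Then $f\phi$ is Euclidean harmonic, and its Kelvin transform extends smoothly and positively over the origin. So $\phi^4h$ extends smoothly when that end is compactified by a point. The quotient of two such functions $\phi$ also extends smoothly and positively.

For (i), compactify $\mathcal E_1,\dots,\mathcal E_L$ in the metric $\phi_0^4h$. The result has one end, non-negative scalar curvature, and minimal boundary. Since $\phi_0=1-\sum_{i\ge1}\phi_i$, its mass is $\m(\mathcal E_0)-2\sum c_i$. This is non-negative by (A).

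For (ii), use the metric $(\phi_0+\phi_i)^4h$ and compactify every end except $\mathcal E_0$ and $\mathcal E_i$. Again $R\ge0$, the boundary is minimal, and $b_1=0$. In this metric,
\[
v=\frac{\phi_0-\phi_i}{\phi_0+\phi_i}=\tanh\frac\varphi2
\]
is harmonic, satisfies the Neumann condition, and is a proper map onto $(-1,1)$. By the maximum principle and the Hopf lemma, every component of $\{v>t\}$ or $\{v<t\}$ is unbounded. So both sets are connected, and Lemma \ref{topology} and Proposition \ref{basic} apply with $p=2$. Also, $\div(w\nabla v)=-Hw^2$. Thus $U$ extends to a semidecreasing function, $W$ extends to a locally Lipschitz function, and
\[
W'=-U,\qquad U'\le4\pi-\frac34\frac{U^2}W\qquad\text{almost everywhere}.
\]
The flux $\int_{\Gamma_t}w$ is constant and $w\to0$ at infinity. Hence $W\to0$ as $t\to\pm1$. We claim that
\begin{equation}\label{Wbound}
W(t)\le\pi(1-t^2)^2.
\end{equation}
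Put $y=W^{1/4}$ and $y_0=\pi^{1/4}\sqrt{1-t^2}$. Suppose that $I$ is a component of $\{y>y_0\}$. On $I$ the function $-y'=\frac14W^{-3/4}U$ is semidecreasing, and almost everywhere
\[
y''=-\frac14W^{-3/4}\Big(U'+\frac34\frac{U^2}W\Big)\ge-\pi y^{-3}>-\pi y_0^{-3}=y_0''.
\]
So $y-y_0$ is positive and convex on $I$, and it tends to zero at both endpoints. This contradiction proves \eqref{Wbound}.

Since $|\nabla\varphi|=2w/(1-v^2)$, inequality \eqref{Wbound} says that $\int_{\{\varphi=s\}}|\nabla\varphi|^2\le4\pi$ for every regular value $s$. The coarea formula and the conformal invariance of the 3-energy give (ii).
\end{proof}

\subsection{Gluing and Smoothing}\label{gluing}
Let $(M,g)$ be as in Theorem \ref{main}. Take copies $M^0,\dots,M^N$ of $M$, and glue $M^i$ to $M^0$ by the identity map of $\Sigma_i$ for $1\le i\le N$. If $N\ge2$, also glue one further copy $M^{N+1}$ to $M^1$ along $\Sigma_2$. This last copy is needed only for the equality case. Call the result $X$, and let $\mathcal E_i$ be the end of $M^i$.

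The copies are glued along connected surfaces in the pattern of a tree. So $b_1(X)=0$ by the Mayer--Vietoris sequence. The metric $g$ on $X$ is Lipschitz, and the gluing surfaces are minimal from both sides. Extend $r$ to a positive continuous function on $X$. The next lemma combines Miao's smoothing of corners \cite{Mi2} with the density argument of Schoen and Yau \cite{SY2}.

\begin{lem}\label{approx}
For each small $\eps>0$, there is a smooth metric $h_\eps$ on $X$ with $R\ge0$, minimal boundary, and harmonically flat ends in the given charts, such that $|h_\eps-g|_g\le\eps r^{-1/2}$ and the mass of $\mathcal E_0$ is at most $\m+\eps$.
\end{lem}

\begin{proof}
By \cite[Proposition 3.1]{Mi2}, we can smooth $g$ within distance $\delta$ of the gluing surfaces, so that the metrics converge uniformly to $g$ as $\delta\to0$ and satisfy $R\ge-C$. In each end, replace $g$ by $\zeta g+(1-\zeta)\euc$. Here $\zeta=\zeta_1(\delta r)$ for a fixed cutoff $\zeta_1$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Call the resulting metric $g_\delta$.

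Define a smooth function $q\le R(g_\delta)$ as follows. In the ends, let $q=R(g_\delta)-\zeta R(g)$. This is supported where $1\le\delta r\le2$ and is $O(\delta^{2+\tau})$. Near the gluing surfaces, let $q$ be $-C$ times a cutoff which equals $1$ within distance $\delta$ and vanishes beyond distance $2\delta$. Let $q=0$ elsewhere. Since $\tau>\frac12$, we have $q\to0$ in $L^s$ for $\frac65\le s<\infty$.

By the Sobolev inequality, for small $\delta$ the Neumann problem $8\Delta_{g_\delta}\psi=q\psi$ has a solution with $\|\psi-1\|_{L^6}\le C\|q\|_{L^{6/5}}\to0$. Local estimates show that $\psi\to1$ uniformly on compact sets. On annuli in the ends they give
\[
|\psi-1|\le C\big(\|\psi-1\|_{L^6}+\delta^{\tau-1/2}\big)r^{-1/2}.
\]
Thus $|\psi^4g_\delta-g|_g\le o(1)\,r^{-1/2}$. The metric $\psi^4g_\delta$ has harmonically flat ends, minimal boundary, and scalar curvature $\psi^{-4}(R(g_\delta)-q)\ge0$.

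The flux of $\nabla\psi$ through a fixed sphere in $\mathcal E_0$ tends to zero. So the new mass $m_\delta$ of $\mathcal E_0$ satisfies
\[
16\pi m_\delta=-\int_{\mathcal E_0}q\psi+o(1)=-\int_{\mathcal E_0\cap\{1\le\delta r\le2\}}R(g_\delta)+o(1)=16\pi\m+o(1).
\]
The second equality uses H\"older's inequality and $R(g)\in L^1$. The third uses the divergence theorem and the formula $R=\sum\bd_j(g_{ij,i}-g_{ii,j})+O(r^{-2-2\tau})$ for $g_\delta$. Take $h_\eps=\psi^4g_\delta$ with $\delta$ small.
\end{proof}

\section{Proof of Main Theorems}\label{results}

We begin with Theorem \ref{area}, since it is used in the equality case of Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{area}]
Fix $3\le p\le5$ and let $r_\Sigma=\sqrt{\area(\Sigma)/4\pi}$. We must show that
\[
a_p(\Sigma)\ge\alpha_p(r_\Sigma)\qquad\text{and}\qquad a_p(\Sigma)\ge\alpha_p(2\m),
\]
and that equality in either forces $M$ to be Schwarzschild. Schwarzschild itself gives equality by Section \ref{model}.

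\emph{The area bound.} Consider the probability measure $w^{p-1}da/4\pi$ on $\Sigma$ and the function $w^{-(p-1)/2}$. The $L^2$ mean of this function is $r_\Sigma$. Its $L^{2\beta}$ mean, understood as the geometric mean if $\beta=0$, is $\rho(0)$. Jensen's inequality gives $\rho(0)\le r_\Sigma$. Since $\Sigma$ is minimal, $k(0)=0$. By Proposition \ref{monotone} and Lemma \ref{psi},
\[
a_p(\Sigma)\ge\Phi(0)=\alpha_p(\rho(0))\ge\alpha_p(r_\Sigma).
\]

Suppose that equality holds. Then $D=0$ almost everywhere. So $R$, $\mathring A$, and $\nabla^\top w$ vanish on $\{w>0\}$. Assume that $u$ has a first critical value $t_*>0$. For $t<t_*$ the level set $\Gamma_t$ is connected, so $w$ is constant on it and equals $\rho(t)^{\beta-1}$. Hence $w$ has a positive lower bound on $\{u<t_*\}$, and every critical point at level $t_*$ is a local minimum of $u$. By the Harnack inequality, these critical points form an open set. This set is also closed, non-empty, and bounded, which is impossible.

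Thus $u$ has no critical points. All its level sets are umbilic spheres on which $w$ and $H=-(p-1)\,dw/dt$ are constant. It follows that $g$ is a warped product over a half-line. Since $R=0$, the cross section has constant curvature. A rotationally symmetric, scalar-flat manifold with minimal boundary is Schwarzschild.

\emph{The mass bound.} If $\Sigma$ is a boundary component of the exterior region in (B), put $S=\Sigma$. Otherwise $\Sigma$ is disjoint from the closure of that region, by the maximum principle. A path from $\Sigma$ to infinity then first meets this closure at a two-sided boundary sphere $S$, arriving from the side opposite to the exterior region. By hypothesis $S$ separates $M$, so it separates $\Sigma$ from the end.

In both cases $r_S\le2\m$, and the part of $M$ outside $S$ satisfies the hypotheses of the theorem. Let $u_S$ be the solution of \eqref{pde} on that part. Comparison gives $u\ge(1-\delta)u_S+\min_Su$ for every small $\delta>0$. Hence
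\[
a_p(\Sigma)\ge a_p(S)+\min_Su\ge\alpha_p(r_S)\ge\alpha_p(2\m).
\]
If equality holds, then $\min_Su=0$ and so $S=\Sigma$. Equality then holds in the area bound, and $M$ is Schwarzschild.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ and $h_\eps$ be as in Section \ref{gluing}. Define $\phi_i$ and $c_i=c_i(\eps)$ using the metric $h_\eps$. Below, norms and integrals refer to $g$, and $C$ does not depend on $\eps$ or $T$.

Fix $1\le i\le N$. Let $u$ solve \eqref{pde} with $p=3$ and $\Sigma=\Sigma_i$, and put $a=a_3(\Sigma_i)$. We regard $u$ as a function on both $M^0$ and $M^i$. Let $\varphi=\log(\phi_0/\phi_i)$, let $\varphi_T$ be its truncation at $\pm T$, and set
\[
Q_T=\{|\varphi|<T\}\cap(M^0\cup M^i).
\]
By \eqref{ci}, we have $\varphi=\log(r/c_i)+o(1)$ in $\mathcal E_0$ and $\varphi=-\log(r/c_i)+o(1)$ in $\mathcal E_i$. Thus $u\le T+a+\log c_i+o(1)$ on $Q_T$ as $T\to\infty$. By \eqref{flux},
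\begin{equation}\label{uenergy}
\int_{Q_T}|\nabla u|^3\le8\pi(T+a+\log c_i)+o(1).
\end{equation}
By Proposition \ref{energy}(ii) and Lemma \ref{approx}, there is a weight $\lambda=1+C\eps r^{-1/2}$ such that
\begin{equation}\label{phienergy}
\int_{Q_T}\lambda^{-1}|\nabla\varphi|^3\le8\pi T.
\end{equation}
Also $\int_M(\lambda^{1/2}-1)|\nabla u|^3\le C\eps$, since $|\nabla u|=O(r^{-1})$.

The difference $\varphi_T|_{M^0}-\varphi_T|_{M^i}$ is a function on $M$ which vanishes on $\Sigma_i$ and equals $2T$ near infinity. Insert it into \eqref{flux}, and then use Young's inequality, \eqref{uenergy}, and \eqref{phienergy}. We get
\begin{align*}
8\pi T\le\int_{Q_T}|\nabla u|^2|\nabla\varphi|&\le\frac23\int_{Q_T}\lambda^{1/2}|\nabla u|^3+\frac13\int_{Q_T}\lambda^{-1}|\nabla\varphi|^3\\
&\le8\pi T+\frac{16\pi}3(a+\log c_i)+C\eps+o(1).
\end{align*}
Letting $T\to\infty$ gives $c_i\ge e^{-C\eps}\cc(\Sigma_i)$. Proposition \ref{energy}(i) now yields
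\begin{equation}\label{final}
\m+\eps\ge2e^{-C\eps}\sum_{i=1}^N\cc(\Sigma_i)+2c_{N+1}(\eps),
\end{equation}
where the last term is absent if $N=1$. The inequality follows as $\eps\to0$.

If $N=1$, the equality case is contained in Theorem \ref{area}, since $b_1(M)=0$ implies that spheres separate. If $N\ge2$, we claim that $c_{N+1}(\eps)$ stays away from zero. The metrics $h_\eps$ are uniformly equivalent to $g$, so the Dirichlet energy of $\phi_{N+1}$ is uniformly bounded. Hence so is the $L^6$ norm of $1-\phi_{N+1}$ on $\mathcal E_{N+1}$. Therefore $\phi_{N+1}\ge\frac12$ somewhere in a fixed compact subset of that end. By Moser's Harnack inequality, $\phi_{N+1}\ge C^{-1}$ on a fixed coordinate sphere in $\mathcal E_0$. The harmonic capacity of this sphere has a uniform positive lower bound, so comparison with its capacitary potential proves the claim. By \eqref{final}, the inequality is strict when $N\ge2$.
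\end{proof}

\appendix

\section{Examples and Higher Dimensions}\label{examples}

We use two simple tools. First, suppose that an asymptotically flat $n$-manifold has $R\ge0$, and that its boundary has $H<0$ for the normal $\nu$ pointing into $M$. The problem
\begin{equation}\label{robin}
\Delta\phi=0,\qquad \bd_\nu\phi+\frac{n-2}{2(n-1)}H\phi=0\ \text{ on }\bd M,\qquad\phi\to1
\end{equation}
is coercive, and its solution satisfies $0<\phi\le1$. The metric $\phi^{4/(n-2)}g$ has $R\ge0$, minimal boundary, no larger mass, and the same conformal capacities.

Second, let $n=p=3$ and let $u$ solve \eqref{pde}. Let $Z$ be a divergence free field which is tangent to $\bd M\setminus\Sigma$ and has flux $4\pi$ at infinity. Then $4\pi T=\int_{\{u<T\}}\langle Z,\nabla u\rangle$. H\"older's inequality and \eqref{flux} give $4\pi T\le\int_{\{u<T\}}|Z|^{3/2}$. Taking $T=\min_{S_s}u$, we find that
\begin{equation}\label{dual}
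-\log\cc(\Sigma)\le\liminf_{s\to\infty}\Big(\frac1{4\pi}\int_{M_s}|Z|^{3/2}-\log s\Big).
\end{equation}
By conformal invariance, we may apply this in any metric conformal to $g$.

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) Remove from $\R^3$ unit balls with centers $x_1,\dots,x_N$ at mutual distances at least $d$. Fix $\eta>0$ and let $f=1+(1+\eta)\sum_j|x-x_j|^{-1}$. On the boundary, $2f+4\bd_\nu f\to-2\eta$ as $d\to\infty$. So $f^4\euc$ has $H<0$ for large $d$. By \eqref{robin}, we obtain a member of $\mathcal M$ with mass at most $2N(1+\eta)$.

Let $Z=(x-x_i)/|x-x_i|^3$. On each $B_2(x_j)$ with $j\neq i$, write $Z=\operatorname{curl}\omega$ with $|\omega|\le Cd^{-2}$, and cut $\omega$ off so that it vanishes near $\overline{B_1(x_j)}$. Applying \eqref{dual} to the modified field gives $\cc(\Sigma_i)\ge1-Cd^{-3}$. Let $d\to\infty$ and then $\eta\to0$.

(ii) Let $P$ be either the disjoint union of two Schwarzschild exteriors, or the manifold $\{|x|\ge1\}\setminus\{e\}$, where $|e|=2$, with the metric
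\[
\Big(1+\frac1{|x|}+\frac1{|x-e|}+\frac1{2|x-e/4|}\Big)^4\euc.
\]
This metric is invariant under inversion in the unit sphere. In both cases $P$ is scalar-flat and has minimal boundary and two harmonically flat ends. After scaling, the ends are $(\{r\ge1\},f_i^4\euc)$ for $i=1,2$. Change the metric conformally by a superharmonic factor with Neumann boundary condition, so that $\Delta f_i<0$ for $1\le r\le2$ and $\Delta f_i=0$ for $r\ge3$.

Let $|x_1-x_2|=d$. Remove the two ends from $P$. Glue the remaining compact core to $\R^3\setminus(B_1(x_1)\cup B_1(x_2))$, choosing the charts so that the result $M$ is orientable. On the Euclidean part, use the conformal factor
\[
f=1+\sum_{i=1}^2\zeta_i(x)\big(f_i(x-x_i)-1\big).
\]
Here $\zeta_1$ is a cutoff of fixed shape which vanishes near $\bd B_1(x_2)$ and equals $1$ outside $B_2(x_2)$, and $\zeta_2$ is defined symmetrically. The cutoffs contribute $O(1/d)$ to $\Delta f$, so $\Delta f\le0$ for large $d$. Thus $M\in\mathcal M$, and its mass does not depend on $d$.

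Let $Z=\frac12\sum_i(x-x_i)/|x-x_i|^3$. Extend it over the core as the gradient of a harmonic function which vanishes on $\bd P$ and has matching flux density on the two gluing spheres. The core contributes $O(1)$ to $\int|Z|^{3/2}$. For $s\gg d$ we therefore have
\[
\frac1{4\pi}\int_{M_s}|Z|^{3/2}=2\cdot2^{-3/2}\log d+\log(s/d)+O(1).
\]
By \eqref{dual}, $\cc(\bd M)\ge C^{-1}d^{1-1/\sqrt2}\to\infty$. The two choices of $P$ give the two assertions.

(iii) On $\{r\ge2\}$ consider $(1-2\mu(r)/r)^{-1}dr^2+r^2g_{S^2}$. Here $\mu$ is smooth and non-decreasing, equal to $1$ on $[2,L]$ and to $2$ on $[2L,\infty)$. For large $L$ this metric lies in $\mathcal M$, has order $1>\beta$, and has mass $2$. We have $u'=r^{\beta-1}(1-2\mu/r)^{-1/2}$. So $a_p$ differs from its value in mass $1$ Schwarzschild by $O(L^{\beta-1})$. Hence $\cc_p\to\gamma_p2^\beta$ as $L\to\infty$. This exceeds $\gamma_p4^\beta$, because $\gamma_p<0$.

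(iv) Let $I$ be the segment from $-Le_1$ to $Le_1$, with $L$ large, and let $\Omega_0$ be its 1-neighborhood. Put
\[
V(x)=\int_I|x-y|^{2-n}\,dy,\qquad G(x)=\sum_\pm|x\pm Le_1|^{2-n},\qquad \mathcal B=\bd_\nu+\frac{n-2}{2(n-1)}H_{\rm euc}.
\]
Let $x=x_0+\nu\in\bd\Omega_0$, where $x_0$ is the nearest point of $I$. Scaling about $x_0$ gives $V(x_0+\lambda\nu)\le\lambda^{3-n}V(x)$ for $\lambda\ge1$. Thus $\bd_\nu V\le-(n-3)V$. Also $V\ge C^{-1}$ on $\bd\Omega_0$, with constants independent of $L$.

On the cylindrical part, $H_{\rm euc}=n-2$ and $\frac{(n-2)^2}{2(n-1)}<n-3$. So $\mathcal BV\le-C^{-1}$ there, while $\mathcal BG\le C$. On the closed hemispherical caps, $H_{\rm euc}=n-1$ and $\frac{n-2}2\le n-3$. So $\mathcal BV\le0$ there, while $\mathcal BG\to-\frac{n-2}2$ as $L\to\infty$. We can therefore fix a small $\eta>0$ and then a large $\Lambda$, both independent of $L$, such that the harmonic function $f=1+\Lambda(V+\eta G)$ satisfies $\mathcal Bf<0$.

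Smooth $\Omega_0$ in a small neighborhood of the two seams. This can be done so that the new set $\Omega$ is convex and $C^1$ close to $\Omega_0$, with $H_{\rm euc}\le n-1+o(1)$. The strict inequality $\mathcal Bf<0$ persists. By \eqref{robin}, we obtain a metric of the required kind with $\m\le CL$.

Let $u=\log r+a+o(1)$ be the $n$-harmonic function vanishing on $\bd\Omega$ \cite{CC}, extended by zero. Then $\{u<T\}\subset B_s$ for some $s=e^{T-a+o(1)}$. The test function $\min(u,T)/T$ has $n$-energy $|S^{n-1}|\,T^{1-n}$. By the Gr\"otzsch ring estimate \cite[Section 7]{Vu}, the $n$-capacity of $[0,Le_1]$ in $B_s$ is at least $|S^{n-1}|(\log(\lambda_ns/L))^{1-n}$, for a dimensional constant $\lambda_n$. Hence $T\le\log(\lambda_ns/L)$, and so $\cc(\Omega)=e^{-a}\ge L/\lambda_n$. Thus $\cc(\Omega)^{n-2}/\m\ge C^{-1}L^{n-3}\to\infty$.
\end{proof}

We close with the volumetric Penrose inequality. Schwartz \cite{Sc} proved it for mean convex $\Omega$ with half the sharp constant. The sharp constant was obtained in \cite{FS} for mean convex $\Omega$ under conditions on $f$, and in \cite{MY} for topological balls in $\R^3$. The general case follows by combining Bray's inequality with an identity found in \cite[Theorem 5(I)]{FS}.

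\begin{prop}\label{vpi}
Let $n\ge3$ and let $\Omega\subset\R^n$ be a non-empty, smooth, bounded open set with connected complement. Let $g=f^{4/(n-2)}\euc$, with $f\to1$, be asymptotically flat of order greater than $\frac{n-2}2$ on $\R^n\setminus\Omega$. Assume that $0\le R\in L^1$ and that the boundary is minimal. Then
\[
\m\ge2\Big(\frac{\vol(\Omega)}{\vol(B_1)}\Big)^{\frac{n-2}n},
\]
with equality only for Schwarzschild.
\end{prop}

\begin{proof}
Solve $\frac{4(n-1)}{n-2}\Delta_g\phi=R\phi$ with Neumann boundary condition and $\phi\to1$. Replacing $f$ by $\phi f$ keeps the boundary minimal and lowers the mass by a positive multiple of $\int R\phi$. So we may assume that $f$ is harmonic.

Let $v=1-C_0r^{2-n}+o(r^{2-n})$ be the Euclidean harmonic function vanishing on $\bd\Omega$. Then $v/f$ is $g$-harmonic, and $v/f=1-C_gr^{2-n}+o(r^{2-n})$ with $C_g=C_0+\m/2$. Bray's theorem \cite[Theorem 9]{Br} states that $\m\ge C_g$, with equality only for Schwarzschild. It applies in every dimension here, because the double of $\R^n\setminus\Omega$ is spin \cite[Section 2]{Sc}. Hence $\m\ge2C_0$. The isocapacitary inequality $C_0\ge(\vol(\Omega)/\vol(B_1))^{(n-2)/n}$ completes the proof.
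\end{proof}

\end{document}
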